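\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sd}{\mathbb S^{d-1}}
\newcommand{\Hd}{\mathcal H^{d-1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bz}{\mathbf z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bn}{\mathbf n}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
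\newcommand{\Ekin}{E_{\mathrm{kin}}}
\newcommand{\Eint}{E_{\mathrm{int}}}
\newcommand{\Eb}{E_{\mathrm{bulk}}}
\newcommand{\Er}{E_{\mathrm{rel}}}
\newcommand{\Ts}{T_{\mathrm{strong}}}
\allowdisplaybreaks

\begin{document}

\title[Varifold solutions for vortex sheets with surface tension]{Global varifold solutions and weak-strong uniqueness\\ for vortex sheets with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-fluid Euler equations with surface tension describe two incompressible inviscid fluids sliding past each other along a sharp interface, a vortex sheet. Smooth solutions exist for short times, but no notion of global solution was known that agrees with them while they exist. The energy inequality alone does not give such a notion, even for a flat sheet. We consider the case in which at least one of the fluids is in potential flow. We introduce varifold solutions, with a Reynolds defect, whose velocity potential may jump only on a set paid for by the surface energy. We prove that they exist globally in time, in every dimension, for all positive densities, and for finite-energy data of any size. We also prove a linear relative entropy estimate, which shows that every smooth solution is unique in this class.
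\end{abstract}

\maketitle

\section{Introduction}

When wind blows over water, or a layer of fresh water flows over a denser liquid, the tangential velocity changes across a very thin region. The classical idealization of this region is a vortex sheet, that is, an interface between two ideal fluids across which only the normal velocity is continuous. The shear amplifies perturbations of the sheet by the Kelvin-Helmholtz mechanism. Surface tension suppresses the growth of short waves, but long waves can still grow and roll the sheet up.

Let $d\ge2$ and let $\Omega$ be a connected open subset of a flat torus $\mathbb T^d$ of arbitrary side lengths, with smooth and possibly empty boundary. This includes the torus, periodic channels and bounded containers. The fluids have densities $\rho_\pm>0$ and fill $\Omega^+(t)=\cA(t)$ and $\Omega^-(t)=\Omega\setminus\overline{\cA(t)}$. We write $\cI(t)$ for the interface, $\bn$ for its unit normal pointing out of $\cA(t)$, $V$ for its normal velocity and $H=\Div_{\cI}\bn$ for its mean curvature. Given a smooth potential $U$ on $\overline\Omega$, for instance that of gravity, the velocities $\bu_\pm$ and pressures $\pi_\pm$ solve
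\begin{align}
\rho_\pm\big(\partial_t\bu_\pm+(\bu_\pm\cdot\nabla)\bu_\pm+\nabla U\big)+\nabla\pi_\pm=0,\qquad \Div\bu_\pm&=0&&\text{in }\Omega^\pm(t),\label{euler}\\
V=\bu_+\cdot\bn=\bu_-\cdot\bn,\qquad \pi_+-\pi_-&=\sigma H&&\text{on }\cI(t),\label{jump}\\
\bu_\pm\cdot\bn_{\partial\Omega}&=0&&\text{on }\partial\Omega,\label{wall}
\end{align}
where $\sigma>0$ is the surface tension.

The short-time theory is well developed. Local well-posedness was proved by Ambrose \cite{Ambrose} and Ambrose and Masmoudi \cite{AM} for irrotational fluids, and by Cheng, Coutand and Shkoller \cite{CCS} and Shatah and Zeng \cite{SZ} in the presence of vorticity; see also \cite{Lannes}. For large data smooth solutions are not expected to persist. The computations of Hou, Lowengrub and Shelley \cite{HLS} show the sheet pinching in finite time, and by \cite{FIL,CS} it cannot touch itself while the solution stays smooth. Continuing the motion therefore requires weak solutions.

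Two neighbouring theories are available. For viscous fluids, Abels \cite{Abels} constructed global varifold solutions, and Fischer and Hensel \cite{FH} proved weak-strong uniqueness for them. The latter proof uses the viscous dissipation and the continuity of the velocity across the interface, both of which are absent here. For a single ideal fluid there are the measure-valued solutions of DiPerna and Majda \cite{DM} and, for planar sheets of one sign without surface tension, the weak solutions of Delort \cite{Delort}. Weak-strong uniqueness holds when the strong solution is Lipschitz \cite{BDS}, but it fails for vortex sheets. Sz\'ekelyhidi \cite{Sz} showed that even the flat sheet gives rise to infinitely many weak solutions with nonincreasing energy; see also \cite{MS,BSW}. Adding surface energy does not by itself repair this, because a turbulent layer can grow while the interface stays flat (Remark \ref{rem:counter}). To our knowledge, it has remained open whether \eqref{euler}--\eqref{wall} has a notion of solution with both global existence and weak-strong uniqueness, even for two irrotational fluids in the plane.

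We give such a notion when at least one fluid, say the one in $\Omega^-$, is in potential flow relative to a fixed curl-free background field $\bc$. The other fluid may carry arbitrary vorticity. Let $\chi$ be the indicator of the set $A$ filled by the fluid $+$, let $\mu$ be the interface varifold, $E[\mu]$ its mass, and $\bv$ the velocity. Besides the equations and the energy inequality, we require a potential $\phi$ of generalized special bounded variation, with jump set $J_\phi$, such that
\begin{equation}\label{intro:pot}
\nabla\phi=(1-\chi)(\bv-\bc),\qquad \Hd(J_\phi\cup\partial^*A)\le E[\mu].
\end{equation}
Thus vorticity may enter the potential fluid, for example along a collapsed film of the other one, but only on a set whose area is counted in the energy. Our first result is the following (see Theorem \ref{thm:ex}).

\begin{theorem*}[Global existence]
For all finite-energy initial data satisfying \eqref{intro:pot}, there is a varifold solution to \eqref{euler}--\eqref{wall} on $(0,\infty)$ which satisfies the energy inequality and \eqref{intro:pot}.
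\end{theorem*}

The construction uses the mechanism by which Poiatti \cite{P} obtained global solutions to the Navier-Stokes/Mean Curvature Flow system, building on \cite{LP,AP}. There the interface law is relaxed by a term of Mullins-Sekerka type (cf.\ also \cite{AR}), so that the interface potential becomes a function $w\in H^1$ on the whole domain. The phases are carried by the flow of a smooth auxiliary field, and the fluid is driven by the force $-\chi\nabla w$. The exchange term $\int\chi\bv\cdot\nabla w$ is not controlled in the limit, but it cancels in the total energy. No trace of $\bv$ on the interface is ever taken, which is essential for us since $\bv$ is merely in $L^2$. We accordingly approximate the transport equation by
\[
\partial_t\chi+\Div(\chi\bv)=\varepsilon\Delta w .
\]
The Euler equations are not a gradient flow, so we replace the minimizing movements of \cite{P} by an ordinary differential equation, in which the auxiliary flow also carries the momentum as a one-form. Kelvin's circulation theorem then holds exactly for the approximations, and this yields \eqref{intro:pot}.

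Our second result shows that \eqref{intro:pot} selects the smooth solution (see Theorem \ref{thm:ws}).

\begin{theorem*}[Weak-strong uniqueness]
The relative entropy between a varifold solution and a smooth solution on $[0,\Ts]$ satisfies $\Er(t)\le C\Er(0)$ for almost every $t\in[0,\Ts]$. In particular, the two solutions coincide if their initial data do.
\end{theorem*}

We measure the interface error as in \cite{FH,HL} (see also \cite{JS}) and, as in \cite{P}, we transport the calibration with a full fluid velocity. The new difficulty is that the strong velocity is discontinuous and cannot be used as a test function. We test instead with a smooth extension of $\bu_+$. The resulting functional has no sign, since it contains the term
\begin{equation}\label{intro:Q}
Q=\rho_-\int_\Omega(1-\chi)(\bv-\bu_-)\cdot(\bu_--\bu_+)\,dx,
\end{equation}
which is linear in the velocity error. Its time derivative contains a similar term. The main step, Lemma \ref{lem:slip}, shows that under \eqref{intro:pot} such terms are quadratic and of lower order, with no regularity assumption on the weak interface.

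We point out the limits of these results. As in the measure-valued theory for one fluid, our solutions may carry a Reynolds defect, and the varifold may have more mass than the phase boundary. We prove that both defects vanish while a smooth solution exists, and we make no such claim afterwards. We do not treat two rotational fluids, nor circulations of the potential fluid other than those of $\bc$. In the uniqueness theorem the smooth interface does not meet $\partial\Omega$.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} fixes the notation. Section \ref{sec:main} contains the definitions and the main results. Theorem \ref{thm:ex} is proved in Section \ref{sec:ex} and Theorem \ref{thm:ws} in Section \ref{sec:ws}.

\section{Preliminaries}\label{sec:prelim}

Integrals without a domain or measure are Lebesgue integrals over $\Omega$, and $\|\cdot\|_p$ is the $L^p$ norm. We set $(\nabla Y)_{ij}=\partial_jY_i$ and $[X,Y]=(X\cdot\nabla)Y-(Y\cdot\nabla)X$. Let $\cV$ be the space of smooth divergence-free fields on $\overline\Omega$ tangent to $\partial\Omega$. Its closure $L^2_\sigma$ in $L^2$ is the orthogonal complement of $\nabla H^1(\Omega)$. We write $\dot H^1$ for the functions in $H^1(\Omega)$ with mean zero.

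\subsection{Measures and varifolds}
For $\chi\in BV(\Omega;\{0,1\})$ we put $A=\{\chi=1\}$ and $\rho(\chi)=\rho_+\chi+\rho_-(1-\chi)$. We denote by $\partial^*A$ the reduced boundary in $\Omega$, by $\nu$ the outer normal, and by $P(\chi)=\Hd(\partial^*A)$ the perimeter. An oriented varifold is a finite nonnegative measure $\mu$ on $\overline\Omega\times\Sd$. Its mass and first variation are
\[
E[\mu]=\mu(\overline\Omega\times\Sd),\qquad \delta\mu(Y)=\int(\Id-p\otimes p):\nabla Y(x)\,d\mu(x,p).
\]
The varifold of $\chi$ is $\mu_\chi=(\Hd\llcorner\partial^*A)\otimes\delta_{\nu(x)}$.

\subsection{Functions with jumps}
We refer to \cite{AFP} for the space $SBV$. The symbol $\nabla F$ always denotes the absolutely continuous part of the derivative $DF$, and $J_F$ is the jump set. Inclusions between jump sets are understood up to $\Hd$-null sets. Ambrosio's theorem \cite[Theorems 4.7 and 4.8]{AFP} states the following. If $F_n\in SBV(\Omega;\R^m)$ and $\|F_n\|_\infty+\|\nabla F_n\|_2+\Hd(J_{F_n})$ is bounded, then a subsequence converges in $L^1$ to some $F\in SBV$, with $\nabla F_n\rightharpoonup\nabla F$ in $L^2$ and $\Hd(J_F)\le\liminf\Hd(J_{F_n})$.

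Let $T_\lambda(s)=\max\{-\lambda,\min\{s,\lambda\}\}$. A measurable function $\phi:\Omega\to\R$ belongs to $GSBV^2$ if all $T_\lambda\phi$ are in $SBV(\Omega)$ and $\|\nabla T_\lambda\phi\|_2+\Hd(J_{T_\lambda\phi})$ is bounded in $\lambda$. Then $\nabla\phi=\nabla T_\lambda\phi$ on $\{|\phi|<\lambda\}$ and $J_\phi=\bigcup_{k\in\mathbb N}J_{T_k\phi}$. This is a vector space, and $J_{\phi+\psi}\subset J_\phi\cup J_\psi$ \cite[Section 2]{DFT}. It is stable under $C^1$ changes of variables and under multiplication by indicators of sets of finite perimeter.

\section{Main results}\label{sec:main}

Dividing the densities and pressures by $\sigma$, we assume $\sigma=1$. We fix a smooth field $\bc$ on $\overline\Omega$ with $\nabla\bc$ symmetric. The main examples are $\bc=0$ and, in a periodic channel, a constant horizontal wind.

\subsection{Varifold weak solutions to the two-fluid Euler equations}

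\begin{definition}[Admissible triples]\label{def:adm}
Let $\chi\in BV(\Omega;\{0,1\})$, let $\mu$ be an oriented varifold and let $\bv\in L^2_\sigma$. The triple $(\chi,\mu,\bv)$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item \emph{(Compatibility).} For all $\eta\in C^1_c(\Omega;\R^d)$,
\begin{equation}\label{compat}
\int p\cdot\eta(x)\,d\mu(x,p)=\int\chi\Div\eta .
\end{equation}
\item \emph{(Potential flow).} There is $\phi\in GSBV^2$ with
\begin{equation}\label{pot}
\nabla\phi=(1-\chi)(\bv-\bc),\qquad\Hd(J_\phi\cup\partial^*A)\le E[\mu].
\end{equation}
\end{enumerate}
A pair $(\chi_0,\bv_0)$ is an \emph{admissible datum} if $(\chi_0,\mu_{\chi_0},\bv_0)$ is admissible, so that its potential jumps only on $\partial^*A_0$.
\end{definition}

Admissible data are plentiful. For every $\chi_0\in BV(\Omega;\{0,1\})$ and $\mathbf f\in L^2$ there is a unique $\Pi\in\dot H^1$ such that the field defined by $\rho(\chi_0)\bv_0=\chi_0\mathbf f+\rho_-(1-\chi_0)\bc+\nabla\Pi$ lies in $L^2_\sigma$, and then $(\chi_0,\bv_0)$ is admissible.

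\begin{definition}[Varifold solutions]\label{def:sol}
Let $(\chi_0,\bv_0)$ be an admissible datum. A \emph{varifold solution} is a quadruple $(\chi,\mu,\bv,R)$ with the following properties, where $\rho=\rho(\chi)$.
\begin{enumerate}
\item \emph{(Regularity).} We have $\chi\in C([0,\infty);L^1(\Omega;\{0,1\}))$, the map $\bv:[0,\infty)\to L^2_\sigma$ is bounded and weakly continuous, and $(\chi,\bv)(0)=(\chi_0,\bv_0)$. The $\mu_t$ are oriented varifolds, and the $R_t$ are measures on $\overline\Omega$ with values in the positive semidefinite symmetric matrices. Both families are weakly* measurable and essentially bounded in $t$.
\item \emph{(Admissibility).} The triple $(\chi(t),\mu_t,\bv(t))$ is admissible for almost every $t$.
\item \emph{(Transport).} For all $T>0$ and $\zeta\in C^\infty(\overline\Omega\times[0,T])$,
\begin{equation}\label{transport}
\Big[\int\chi\zeta\Big]_0^T=\int_0^T\!\!\int\chi(\partial_t\zeta+\bv\cdot\nabla\zeta).
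\end{equation}
\item \emph{(Momentum).} For all $T>0$ and all smooth $Y$ with $Y(\cdot,t)\in\cV$,
\begin{equation}\label{momentum}
\Big[\int\rho\bv\cdot Y\Big]_0^T=\int_0^T\Big(\int\rho\big(\bv\cdot\partial_tY+\bv\otimes\bv:\nabla Y-\nabla U\cdot Y\big)+\int\nabla Y:dR_t-\delta\mu_t(Y)\Big)dt.
\end{equation}
\item \emph{(Energy inequality).} Set $\mu_0=\mu_{\chi_0}$, $R_0=0$ and
\[
\cE(t)=\int\rho\Big(\frac12|\bv|^2+U\Big)+\frac12\tr R_t(\overline\Omega)+E[\mu_t].
\]
Then $\cE(T)\le\cE(s)$ for almost all $0<s<T$, and for $s=0$ and almost all $T>0$.
\end{enumerate}
\end{definition}

\begin{theorem}[Global existence]\label{thm:ex}
Let $d\ge2$ and $\rho_\pm>0$. For every admissible datum there exists a varifold solution in the sense of Definition \ref{def:sol}. If the datum also satisfies \eqref{pot} with $\chi$ in place of $1-\chi$ and a smooth curl-free field $\bc'$ in place of $\bc$, then so does this solution for almost every $t$.
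\end{theorem}

The last sentence covers the classical problem of two irrotational fluids.

\subsection{Weak-strong uniqueness principle}

\begin{definition}[Strong solutions]\label{def:strong}
Let $0<\Ts<\infty$. A \emph{strong solution} on $[0,\Ts]$ is a classical solution $(\cA,\bu_\pm,\pi_\pm)$ of \eqref{euler}--\eqref{wall} such that:
\begin{enumerate}
\item $\cA(0)$ is a smooth open set whose relative boundary $\cI(0)$ is a nonempty compact hypersurface in $\Omega$, and $\cA(t)=\Psi_t(\cA(0))$ for a smooth family of diffeomorphisms $\Psi_t$ of $\overline\Omega$;
\item $\bu_\pm$ and $\pi_\pm$ are smooth on the closure of $\bigcup_t\Omega^\pm(t)\times\{t\}$;
\item $\bu_-(\cdot,0)-\bc$ is a gradient in $\Omega^-(0)$.
\end{enumerate}
\end{definition}

The phases need not be connected and the interface need not be a graph. Integration by parts and Lemma \ref{lem:cal}(ii) show that a strong solution is a varifold solution on $[0,\Ts]$, with $R=0$.

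Let $\chi_\cA$ be the indicator of $\cA(t)$. Lemma \ref{lem:cal} provides smooth extensions of $\bu_\pm$ to $\overline\Omega$, an extension $\xi$ of $\bn$ with $|\xi|\le1$, and a truncated distance $\vartheta$ from $\cI(t)$. We compare each fluid with the strong velocity of the same fluid, setting
\[
\bz=\bv-\chi\bu_+-(1-\chi)\bu_- .
\]
The relative entropy is $\Er=\Ekin+\Eint+\Eb$, where
\begin{equation}\label{errors}
\Ekin=\frac12\int\rho|\bz|^2+\frac12\tr R(\overline\Omega),\qquad
\Eint=\int(1-p\cdot\xi)\,d\mu,\qquad
\Eb=\int|\chi-\chi_\cA|\vartheta .
\end{equation}

\begin{theorem}[Weak-strong uniqueness and stability]\label{thm:ws}
Let $d\ge2$, $\rho_\pm>0$, and let $(\cA,\bu_\pm,\pi_\pm)$ be a strong solution on $[0,\Ts]$. There is a constant $C$ such that every varifold solution satisfies
\begin{equation}\label{stability}
\Er(t)\le C\,\Er(0)\qquad\text{for almost every }t\in[0,\Ts].
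\end{equation}
If the two solutions have the same initial data, then for almost every $t\in[0,\Ts]$
\[
\chi=\chi_\cA,\qquad\bv=\bu_\pm\text{ in }\Omega^\pm(t),\qquad\mu_t=\mu_{\chi_\cA(t)},\qquad R_t=0 .
\]
\end{theorem}

Together, the two theorems continue every strong solution beyond its first singular time.

\begin{remark}[Condition \eqref{pot} cannot be dropped]\label{rem:counter}
Let $\Omega=\mathbb T^{d-1}\times(-1,1)$, $\rho_\pm=1$, $U=0$, $\bc=e_1$, and consider the steady strong solution $\cA=\{x_d<0\}$, $\bu_\pm=\mp e_1$. Following the subsolution in \cite{Sz}, let $f=T_1(x_d/t)$ and, for $0<t\le1$,
\[
\chi=\chi_\cA,\qquad\mu_t=\mu_{\chi_\cA},\qquad\bv=fe_1,\qquad R_t=\tfrac12(1-f^2)(e_1-e_d)\otimes(e_1-e_d)\,dx .
\]
Since $\partial_tf+\partial_d(f^2/2)=0$ and $\partial_dR_{dd}\,e_d$ is a gradient, \eqref{momentum} holds. Equation \eqref{transport} is clear, and $\cE$ is constant. For $t>1$ we freeze $\bv$ and set $R_t=0$. This quadruple has the initial data of the strong solution and meets every requirement of Definition \ref{def:sol} except \eqref{pot}.
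\end{remark}

\section{Proof of Theorem \ref{thm:ex}}\label{sec:ex}

\subsection{A preliminary lemma}
We first show that \eqref{pot} survives weak convergence, although the potentials themselves obey no bound. This is a variant of Friedrich's compactness theorem \cite{Friedrich} (see also \cite{FS}), and we give a direct proof.

\begin{lemma}\label{lem:closure}
Let $\chi_n\in BV(\Omega;\{0,1\})$ have bounded perimeters and converge to $\chi$ in $L^1$. Let $\phi_n\in GSBV^2$ satisfy $J_{\phi_n}\subset\partial^*A_n$ and $\nabla\phi_n\rightharpoonup Z$ in $L^2$. Then there is $\phi\in GSBV^2$ with $\nabla\phi=Z$ and $\Hd(J_\phi\cup\partial^*A)\le\liminf_nP(\chi_n)$.
\end{lemma}

\begin{proof}
We may assume that $P(\chi_n)$ converges to the lower limit $\Lambda$. If $f$ is bounded and Lipschitz, then $f(\phi_n-c)$ is bounded in $BV(\Omega)$ uniformly in $n$ and $c\in\R$. Hence $\arctan(\phi_n(x)-\phi_n(y))$ is bounded in $BV(\Omega\times\Omega)$, and along a subsequence
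\[
\phi_n(x)-\phi_n(y)\to\Delta(x,y)\in[-\infty,\infty]\qquad\text{for a.e. }(x,y).
\]
Let $D_y=\{x:|\Delta(x,y)|<\infty\}$. We claim that $|D_y|>0$ for almost every $y$. Indeed, $\min\{1,|s|\}\le C\int_0^1|e^{i\lambda s}-1|\,d\lambda$, and $e^{i\lambda\phi_n}$ is bounded in $BV$ uniformly in $\lambda\in[0,1]$. For $\Omega'\Subset\Omega$ and small $\ell>0$ this gives
\[
\int_{\Omega'}\frac1{|B_\ell|}\int_{B_\ell(y)}\min\{1,|\phi_n(x)-\phi_n(y)|\}\,dx\,dy\le C\ell .
\]
Letting $n\to\infty$ we get $|\{y\in\Omega':|D_y|=0\}|\le C\ell$, which proves the claim.

For almost all $y,y'$ there are two alternatives. Either $\phi_n(y)-\phi_n(y')$ has a finite limit and $D_y=D_{y'}$, or $|\phi_n(y)-\phi_n(y')|\to\infty$ and $D_y\cap D_{y'}=\emptyset$, up to null sets. So there are at most countably many distinct sets $D_j=D_{y_j}$. They cover almost all of $\Omega$, because by the antisymmetry of $\Delta$ almost every $y$ outside their union has $|D_y|=0$. Define $\phi=\Delta(\cdot,y_j)$ on $D_j$.

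Let $f_k$ be the odd function with $f_k(s)=\min\{s,(2k-s)_+\}$ for $s\ge0$, and put
\[
\psi_n^k=\sum_{j\le k}f_k\big(\phi_n-\phi_n(y_j)\big).
\]
For fixed $k$ and large $n$ the summands have disjoint supports, so $|\psi_n^k|\le k$ and $|\nabla\psi^k_n|\le|\nabla\phi_n|$. Moreover $\psi_n^k\to\psi^k:=f_k(\phi)1_{D_1\cup\dots\cup D_k}$ almost everywhere. Ambrosio's theorem for the pairs $(\psi_n^k,\chi_n)$ gives $\psi^k\in SBV$, $\|\nabla\psi^k\|_2\le C$ and $\Hd(J_{\psi^k}\cup\partial^*A)\le\Lambda$. Applying it again to $(T_\lambda\psi^k,\chi)$ as $k\to\infty$, we find $\phi\in GSBV^2$ and $\Hd(J_\phi\cup\partial^*A)\le\Lambda$.

Finally, on $(D_1\cup\dots\cup D_k)\cap\{|\phi|<k\}$ we have $\nabla\psi_n^k=\nabla\phi_n$ outside sets whose measure tends to zero. Hence $\nabla\phi=\nabla\psi^k=Z$ there, for every $k$.
\end{proof}

\subsection{Approximating scheme}
Choose $Y_1,Y_2,\ldots\in\cV$, linearly independent, whose span is dense in $\cV$ for the $C^1$ norm. Extend them and $U$ smoothly to $\mathbb T^d$. Fix $n$, and let $\varepsilon=1/n$ and $\cV_n=\operatorname{span}\{Y_1,\dots,Y_n\}$.

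The unknowns are a map $\Phi$ and a function $W\in\dot H^1$, where $\Phi-\mathrm{id}\in C^1(\overline\Omega;\R^d)$ and $\det\nabla\Phi>0$ on $\overline\Omega$. Such states form an open subset of a Banach space. The function $W$ is a bulk version of the density-weighted jump of the potential, which is the canonical variable of \cite{BB}. Given a state, let $\mathsf K=(\nabla\Phi)^{-T}$ and define $\hat\bv$ by
\begin{equation}\label{weber}
\rho(\chi_0)\hat\bv=\mathsf K\big(\rho(\chi_0)\bv_0+\chi_0\nabla W+\nabla\Pi\big),\qquad\int\hat\bv\cdot\mathsf K\nabla\hat\zeta=0\quad\forall\hat\zeta\in\dot H^1 .
\end{equation}
By the Lax-Milgram lemma this determines $\Pi\in\dot H^1$ and $\hat\bv\in L^2$ as $C^1$ functions of the state. When $\Phi$ is a volume-preserving diffeomorphism of $\overline\Omega$, we put
\[
\chi=\chi_0\circ\Phi^{-1},\qquad\bv=\hat\bv\circ\Phi^{-1},\qquad
\mathcal G(Y)=\int\rho\big(\bv\otimes\bv:\nabla Y-\nabla U\cdot Y\big)-\delta\mu_\chi(Y).
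\]
Since $\mathsf K\nabla(\zeta\circ\Phi)=(\nabla\zeta)\circ\Phi$, the second condition in \eqref{weber} says that $\bv\in L^2_\sigma$. We then determine an auxiliary velocity $X\in\cV_n$ and a potential $w\in\dot H^1$ from the linear system
\begin{align}
\varepsilon\int X\cdot Y+\int\rho\bv\cdot[X,Y]-\int\chi\nabla w\cdot Y&=\mathcal G(Y)&&\forall Y\in\cV_n,\label{sys1}\\
\varepsilon\int\nabla w\cdot\nabla\zeta+\int\chi X\cdot\nabla\zeta&=\int\chi\bv\cdot\nabla\zeta&&\forall\zeta\in\dot H^1.\label{sys2}
\end{align}

For a general state we read this system in Lagrangian form, with unknown $\hat w$ in place of $w\circ\Phi$. That is, we replace $\chi,\bv,\nabla w,\nabla\zeta$ by $\chi_0,\hat\bv,\mathsf K\nabla\hat w,\mathsf K\nabla\hat\zeta$, we evaluate $X,Y,U$ and their derivatives at $\Phi$, and we replace $\delta\mu_\chi(Y)$ by
\[
\int_{\partial^*A_0}\Big(|\mathsf K\nu_0|\,\Id-\frac{\mathsf K\nu_0\otimes\mathsf K\nu_0}{|\mathsf K\nu_0|}\Big):(\nabla Y)\circ\Phi\,d\Hd .
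\]
By the area formula, the two readings agree for volume-preserving diffeomorphisms.

The sum of the left-hand sides of \eqref{sys1} and \eqref{sys2} is a bounded bilinear form on $\cV_n\times\dot H^1$. The terms with $\varepsilon$ are coercive, provided that $X\mapsto X\circ\Phi$ is injective on $\cV_n$. This is an open condition on $\Phi$, satisfied by all diffeomorphisms of $\overline\Omega$, and we add it to the definition of a state. The remaining terms are antisymmetric. Hence the system has a unique solution $(X,\hat w)$, which is a $C^1$ function of the state. The Picard-Lindel\"of theorem gives a maximal solution of
\begin{equation}\label{ode}
\partial_t\Phi=X\circ\Phi,\qquad\partial_tW=-\hat w,\qquad\Phi(0)=\mathrm{id},\quad W(0)=0 .
\end{equation}
As $X(t)\in\cV$, each $\Phi(t)$ is a volume-preserving diffeomorphism of $\overline\Omega$, so the Eulerian form applies. Also $\bv(0)=\bv_0$, because $\bv_0\in L^2_\sigma$.

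\subsection{Balance laws and global energy estimates}
The set $A(t)$ moves with $X$. Thus \eqref{sys2} gives, for $\zeta\in C^\infty(\overline\Omega)$,
\begin{equation}\label{apptransport}
\frac d{dt}\int\chi\zeta=\int\chi X\cdot\nabla\zeta=\int(\chi\bv-\varepsilon\nabla w)\cdot\nabla\zeta .
\end{equation}
We have $\partial_t\mathsf K=-((\nabla X)^T\circ\Phi)\mathsf K$. Differentiating \eqref{weber} and writing $\pi=(\partial_t\Pi)\circ\Phi^{-1}\in H^1(\Omega)$, we obtain
\begin{equation}\label{dtm}
\big(\rho(\chi_0)\partial_t\hat\bv\big)\circ\Phi^{-1}=-\rho(\nabla X)^T\bv-\chi\nabla w+\nabla\pi .
\end{equation}
For $Y\in\cV_n$ we have $\int\rho\bv\cdot Y=\int\rho(\chi_0)\hat\bv\cdot(Y\circ\Phi)$. Therefore \eqref{dtm} and \eqref{sys1} yield
\begin{equation}\label{appmomentum}
\frac d{dt}\int\rho\bv\cdot Y=\int\rho\bv\cdot[X,Y]-\int\chi\nabla w\cdot Y=\mathcal G(Y)-\varepsilon\int X\cdot Y .
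\end{equation}
Testing \eqref{dtm} with $\bv\in L^2_\sigma$, and using the first variation formula, we get
\[
\frac d{dt}\int\frac\rho2|\bv|^2=-\int\rho\bv\otimes\bv:\nabla X-\int\chi\bv\cdot\nabla w,\qquad
\frac d{dt}\Big(P(\chi)+\int\rho U\Big)=\delta\mu_\chi(X)+\int\rho\nabla U\cdot X .
\]
The right-hand sides add up to $-\mathcal G(X)-\int\chi\bv\cdot\nabla w$. We evaluate this by choosing $(Y,\zeta)=(X,w)$ in \eqref{sys1}--\eqref{sys2} and summing, so that the coupling terms cancel. With $\cE_n=\int\rho(\frac12|\bv|^2+U)+P(\chi)$, the result is
\begin{equation}\label{appenergy}
\cE_n(T)+\varepsilon\int_0^T\big(\|X\|_2^2+\|\nabla w\|_2^2\big)\,dt=\cE(0).
\end{equation}

Suppose that the maximal existence time $t_*$ is finite. The energy $\cE_n$ is bounded below and $\cV_n$ has finite dimension, so $X\in L^2(0,t_*;C^1)$. Hence $\nabla\Phi$ and its inverse stay bounded, and $(\partial_t\Phi,\partial_tW)\in L^2(0,t_*;C^1\times\dot H^1)$. The solution then has a limit at $t_*$ in which $\Phi$ is a volume-preserving diffeomorphism, and it can be continued. Thus $t_*=\infty$.

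\subsection{Potential structure of the approximations}
Since $\nabla\bc$ is symmetric, differentiation in time shows that
\begin{equation}\label{kelvinc}
(\nabla\Phi)^T\bc\circ\Phi=\bc+\nabla\gamma,\qquad\gamma=\int_0^t(\bc\cdot X)\circ\Phi\,d\tau .
\end{equation}
Let $\phi_0$ be the potential of the initial datum. On $\{\chi_0=0\}$, formulas \eqref{weber} and \eqref{kelvinc} give $\hat\bv-\bc\circ\Phi=\mathsf K\nabla(\phi_0+\Pi/\rho_--\gamma)$. Hence the function
\[
\phi=\big((1-\chi_0)(\phi_0+\Pi/\rho_--\gamma)\big)\circ\Phi^{-1}\in GSBV^2
\]
satisfies, at every time,
\begin{equation}\label{apppot}
\nabla\phi=(1-\chi)(\bv-\bc),\qquad J_\phi\subset\partial^*A .
\end{equation}
If the fluid $+$ is also initially in potential flow, the same computation applies on $\{\chi_0=1\}$, with $(W+\Pi)/\rho_+$ in place of $\Pi/\rho_-$.

\subsection{Limit as $n\to\infty$}
We restore the index $n$ and pass to subsequences without relabelling. By \eqref{appenergy},
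\begin{equation}\label{bounds}
\sup_{n,t}\big(\|\bv_n(t)\|_2+P(\chi_n(t))\big)<\infty,\qquad\varepsilon X_n\to0,\quad\varepsilon\nabla w_n\to0\quad\text{in }L^2(\Omega\times(0,\infty)).
\end{equation}

\subsubsection{Compactness}
The functions $\chi_n(t)$ lie in a compact subset of $L^2$, and by \eqref{apptransport} they are equicontinuous in $t$ with values in $H^1(\Omega)'$. Hence $\chi_n\to\chi$ in $C([0,T];L^p)$ for all $T,p<\infty$.

By \eqref{appmomentum}, for each $j$ the functions $t\mapsto\int\rho(\chi_n)\bv_n\cdot Y_j$ are bounded in $H^1(0,T)$. They therefore converge locally uniformly to continuous functions $m_j$. For fixed $t$, each weak limit point $\bv'\in L^2_\sigma$ of $\bv_n(t)$ satisfies $\int\rho(\chi(t))\bv'\cdot Y_j=m_j(t)$ for all $j$. These identities determine $\bv'$, since the difference $\bv''$ of two solutions has $\int\rho|\bv''|^2=0$. Thus
\begin{equation}\label{weakconv}
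\bv_n(t)\rightharpoonup\bv(t)\quad\text{in }L^2_\sigma\quad\text{for every }t\ge0 .
\end{equation}
The same uniqueness argument, applied to $\bv(t_k)$ with $t_k\to t$, shows that $\bv$ is weakly continuous.

By weak* compactness in the duals of $L^1(0,\infty;C(\overline\Omega\times\Sd))$ and $L^1(0,\infty;C(\overline\Omega))$, we may define $\mu$ and $R$ by
\[
\mu_{\chi_n}\overset*\rightharpoonup\mu,\qquad\rho(\chi_n)\bv_n\otimes\bv_n\overset*\rightharpoonup\rho(\chi)\bv\otimes\bv+R .
\]
Since $\sqrt{\rho(\chi_n)}\bv_n\rightharpoonup\sqrt{\rho(\chi)}\bv$, lower semicontinuity shows that $R$ is positive semidefinite.

\subsubsection{Limit equations and energy inequality}
We integrate \eqref{apptransport} and \eqref{appmomentum} in time and let $n\to\infty$. This gives \eqref{transport} and \eqref{momentum} for time-independent $\zeta$ and for $Y=Y_j$, and by density for all $Y\in\cV$. Time-dependent test functions follow by writing $Y(T)=Y(t)+\int_t^T\partial_\tau Y\,d\tau$ and using Fubini's theorem.

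The energies $\cE_n$ converge to $\cE$ weakly* in $L^\infty(0,\infty)$. They are nonincreasing and bounded above by $\cE(0)$, so Helly's theorem gives the energy inequality.

\subsubsection{Admissibility}
Identity \eqref{compat} is linear and passes to the limit for almost every $t$. By \eqref{apppot} and \eqref{weakconv}, Lemma \ref{lem:closure} applies at each fixed $t$. It gives $\phi_t\in GSBV^2$ with
\[
\nabla\phi_t=(1-\chi(t))(\bv(t)-\bc),\qquad\Hd(J_{\phi_t}\cup\partial^*A(t))\le\liminf_nP(\chi_n(t)).
\]
For every bounded interval $I$, Fatou's lemma gives $\int_I\liminf_nP(\chi_n)\,dt\le\int_IE[\mu_t]\,dt$. Hence the lower limit is at most $E[\mu_t]$ for almost every $t$, and \eqref{pot} holds. The same argument proves the statement on the fluid $+$. This completes the proof of Theorem \ref{thm:ex}.\qed

\section{Proof of Theorem \ref{thm:ws}}\label{sec:ws}

In this section constants may depend on $\Omega$, $\rho_\pm$, $U$, $\bc$ and the strong solution. They never depend on $t\in[0,\Ts]$ or on the varifold solution.

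\subsection{Calibration and coercivity}
Let $s(\cdot,t)$ be the signed distance from $\cI(t)$, negative in $\cA(t)$. Fix $\delta_0\in(0,1]$ so small that the sets $\{|s|\le2\delta_0\}$ are smooth tubular neighbourhoods contained in $\Omega$. Let $\eta:\R\to[0,1]$ be smooth, even and supported in $(-\delta_0,\delta_0)$, with $\eta(0)=1$ and $\eta(r)\le1-r^2/\delta_0^2$ on that interval. We set
\[
\xi=\eta(s)\nabla s,\qquad\vartheta=\min\{|s|,\delta_0\}.
\]

\begin{lemma}[Calibration]\label{lem:cal}
The functions $\bu_\pm,\pi_\pm$ have smooth extensions to $\overline\Omega\times[0,\Ts]$ with the following properties, where $B=\bu_+$ and $D_B=\partial_t+B\cdot\nabla$.
\begin{enumerate}
\item[(i)] $B(\cdot,t)\in\cV$.
\item[(ii)] $\bu_-=\bc+\nabla\varphi$ with $\varphi$ smooth, and $\bu_-$ is tangent to $\partial\Omega$.
\item[(iii)] The fields $\ba=\bu_--\bu_+$ and $\bb=\partial_t\ba+[\bu_-,\ba]$ are tangent to $\cI(t)$ and to $\partial\Omega$, and divergence-free in $\Omega^-(t)$.
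\item[(iv)] The function $\theta=\pi_+-\pi_--\Div\xi$ satisfies $|\theta|+|D_B\theta|\le C\vartheta$.
\item[(v)] For a bounded function $\kappa$ we have $|\xi\cdot D_B\xi|\le C\vartheta^2$ and $|D_B\xi+(\nabla B)^T\xi-\kappa\xi|\le C\vartheta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We extend $\pi_\pm$ in any smooth way.

(i) Take a smooth extension $\tilde\bu$ of $\bu_+$ that vanishes near $\partial\Omega\cap\partial\Omega^-(t)$. Then $\Div\tilde\bu$ vanishes in $\Omega^+(t)$, and to infinite order on $\partial\Omega^-(t)$. It has zero mean on each component of $\Omega^-(t)$, because $\tilde\bu$ and $\bu_-$ have the same normal component on the boundary. On a smooth bounded domain, Bogovskii's operator is a linear right inverse of the divergence which maps mean-zero functions in $H^m_0$ boundedly into $H_0^{m+1}$, for all $m$ \cite[Section III.3]{Galdi}. We use it on the components of $\Omega^-(0)$ and transfer it to $\Omega^-(t)$ by the Piola transform of $\Psi_t$. This gives a field $\tilde\bu'$, smooth in $(x,t)$ and vanishing outside $\Omega^-(t)$, with $\Div\tilde\bu'=\Div\tilde\bu$. Put $B=\tilde\bu-\tilde\bu'$.

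(ii) The flow $\Xi_t$ of $\bu_-$ maps $\overline{\Omega^-(0)}$ onto $\overline{\Omega^-(t)}$. By \eqref{euler},
\[
\partial_t\big((\nabla\Xi)^T(\bu_--\bc)\circ\Xi\big)=\nabla\Big(\big(\tfrac12|\bu_-|^2-\pi_-/\rho_--U-\bc\cdot\bu_-\big)\circ\Xi\Big).
\]
So $\bu_--\bc=\nabla\varphi$ in $\Omega^-(t)$, with $\varphi$ smooth up to the boundary. We extend $\varphi$ smoothly, in such a way that it equals $-\mathsf d\,\bc\cdot\nabla\mathsf d$ near $\partial\Omega\cap\partial\Omega^+(t)$, where $\mathsf d$ is the distance from $\partial\Omega$.

(iii) The claim on $\ba$ follows from \eqref{euler}--\eqref{jump}, (i) and (ii). The space-time fields $(\bu_-,1)$ and $(\ba,0)$ are tangent to $\bigcup_t\cI(t)\times\{t\}$ and to $\partial\Omega\times[0,\Ts]$, and they are divergence-free in the region of the fluid $-$. Their Lie bracket, which is $(\bb,0)$, inherits these properties.

(iv) On $\cI(t)$ we have $\Div\xi=H$, so $\theta=0$ there by \eqref{jump}. Since $(B,1)$ is tangent to the moving interface, $D_B\theta$ vanishes there as well.

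(v) For the same reason, $D_Bs=\kappa s$ in $\{|s|\le\delta_0\}$ with $\kappa$ smooth. Hence $\xi\cdot D_B\xi=\eta\eta'\kappa s$ and $D_B\xi+(\nabla B)^T\xi=\eta'\kappa s\nabla s+\eta\nabla(\kappa s)$. It remains to use $\eta'(0)=0$.
\end{proof}

Until Section \ref{sec:rel} we work at a fixed time, with an arbitrary pair $(\chi,\mu)$ satisfying \eqref{compat}. The following coercivity properties are standard (cf.\ \cite{FH,HL}). For $|p|=1$,
\begin{equation}\label{coer1}
|p-\xi|^2+\vartheta^2+|(p-\xi)\cdot\xi|\le C(1-p\cdot\xi).
\end{equation}
This follows from $\vartheta^2/\delta_0^2\le1-|\xi|\le1-p\cdot\xi$. By \eqref{compat} we have $E[\mu]\ge P(\chi)$ and
\begin{equation}\label{coer2}
\Eint=E[\mu]-\int\chi\Div\xi=E[\mu]-P(\chi)+\int_{\partial^*A}(1-\nu\cdot\xi)\,d\Hd .
\end{equation}
Consequently, if a Borel set $J$ satisfies $\Hd(J\cup\partial^*A)\le E[\mu]$, then
\begin{equation}\label{coer3}
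\Hd(J\setminus\partial^*A)+\int_{\partial^*A}(1-\nu\cdot\xi)\,d\Hd\le\Eint .
\end{equation}
Finally, $\|\chi-\chi_\cA\|_1\le C\ell+\Eb/\ell$ for $0<\ell\le\delta_0$, and therefore
\begin{equation}\label{coer4}
\|\chi-\chi_\cA\|_1^2\le C\Eb .
\end{equation}

\subsection{Potential flows against tangential fields}
The set $\{\chi=0\}$ is too rough to have a trace inequality. The calibration provides a substitute for bounded functions.

\begin{lemma}\label{lem:trace}
Let $F\in SBV(\Omega)\cap L^\infty$ vanish on $A$, with $\Hd(J_F\cup\partial^*A)\le E[\mu]$. Let $F^o$ be its outer trace on $\partial^*A$. Then
\begin{equation}\label{decomp}
DF=\nabla F\,dx+F^o\nu\,\Hd\llcorner\partial^*A+\varsigma_F,\qquad|\varsigma_F|(\Omega)\le2\|F\|_\infty\Eint,
\end{equation}
and
\begin{equation}\label{trace}
|DF|(\Omega)+\int_{\partial^*A}|F^o|\,d\Hd\le C\big(\|F\|_1+\|\nabla F\|_1+\|F\|_\infty\Eint\big).
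\end{equation}
\end{lemma}

\begin{proof}
The inner trace of $F$ on $\partial^*A$ is zero, and $\varsigma_F$ is the part of $DF$ carried by $J_F\setminus\partial^*A$. So \eqref{decomp} follows from \eqref{coer3}. Applying it to $|F|$ and testing with $\xi$, we get
\[
\int_{\partial^*A}|F^o|\,\nu\cdot\xi\,d\Hd=-\int|F|\Div\xi-\int\xi\cdot\nabla|F|-\int\xi\cdot d\varsigma_{|F|}.
\]
Adding $\int_{\partial^*A}|F^o|(1-\nu\cdot\xi)\,d\Hd\le\|F\|_\infty\Eint$ gives the bound on the trace. The bound on $|DF|$ then follows from \eqref{decomp}.
\end{proof}

The next lemma is the core of the proof. The truncation around a median in its first step is borrowed from the Poincar\'e inequality of De Giorgi, Carriero and Leaci \cite{DCL}.

\begin{lemma}\label{lem:slip}
Let $\mathbf g$ be a smooth field on $\overline\Omega\times[0,\Ts]$, tangent to $\cI(t)$ and to $\partial\Omega$, and divergence-free in $\Omega^-(t)$. For $t\in[0,\Ts]$, a pair $(\chi,\mu)$ satisfying \eqref{compat}, and $q\in GSBV^2$ with $\Hd(J_q\cup\partial^*A)\le E[\mu]$, set
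\[
I=\int(1-\chi)\nabla q\cdot\mathbf g,\qquad r^2=\int(1-\chi)|\nabla q|^2+\Eint+\Eb .
\]
For every $\epsilon>0$ there are $r_\epsilon>0$ and $C_\epsilon$, independent of $t,\chi,\mu,q$, such that
\begin{equation}\label{slip1}
|I|\le\epsilon r^2+C_\epsilon\Eb\qquad\text{if }r\le r_\epsilon .
\end{equation}
Moreover, with no restriction on $r$,
\begin{equation}\label{slip2}
|I|\le C\min\{r,r^2\}.
\end{equation}
\end{lemma}

\begin{proof}
The Cauchy-Schwarz inequality gives $|I|\le Cr$, so \eqref{slip2} follows from \eqref{slip1} with $\epsilon=1$. Suppose that \eqref{slip1} fails for some $\epsilon$. Then there are $t_n\to t_\infty$ and $(\chi_n,\mu_n,q_n)$ with
\begin{equation}\label{contra}
0<r_n\to0,\qquad|I_n|>\epsilon r_n^2+n\beta_n^2,
\end{equation}
where $\beta_n^2\le r_n^2$ is the bulk error. Write $\mathbf g_n=\mathbf g(\cdot,t_n)$, $O=\Omega^-(t_\infty)$ and $s_\infty=s(\cdot,t_\infty)$. By \eqref{coer4}, $1-\chi_n\to1_O$ in $L^1$. Fix $\lambda\in(0,1]$, to be chosen at the end. Below, $C$ is independent of $\lambda$ and of the sequence, while $C'$ may depend on both. Neither depends on $n$, which is always taken large.

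\emph{Step 1: truncation.} Each component of $\{s_\infty>-\delta_0\}$ contains exactly one component of $O$. Let $k_n$ be the locally constant function on $\{s_\infty>-\delta_0\}$ given by a median of $q_n$ over that component of $O$. Let $\omega$ be a smooth cutoff, equal to $1$ on $\{s_\infty\ge-\delta_0/4\}$ and to $0$ on $\{s_\infty\le-\delta_0/2\}$. Define
\[
F_n=\omega(1-\chi_n)T_\lambda(q_n-k_n),\qquad S_n=\{\chi_n=0\}\cap\{s_\infty\le-\delta_0/4\}.
\]
Then $|S_n|\le C\beta_n^2$, and hence $\|\nabla F_n\|_2\le Cr_n$. Also $J_{F_n}\subset J_{q_n}\cup\partial^*A_n$.

\emph{Step 2: compactness.} Put $\ell_n=r_n+\|F_n\|_2$. Lemma \ref{lem:trace}, applied to $F_n$ and to $F_n^2$, gives
\[
|DF_n|(\Omega)\le C\ell_n,\qquad|D(F_n^2)|(\Omega)\le C\ell_n^2 .
\]
Thus $F_n/\ell_n$ is bounded in $BV$ and in $L^{2d/(d-1)}$, and a subsequence converges in $L^2$ to a function $\tilde f$ that vanishes outside $O$. For compact $K\subset O$, \eqref{coer1} and \eqref{coer3} give $\Hd(J_{F_n}\cap K)\le C_Kr_n^2$. The jump part of $D(F_n/\ell_n)$ therefore has mass at most $C_Kr_n$ on $K$. It follows that $\tilde f\in H^1(O)$, with $\|\nabla\tilde f\|_{L^2(O)}\le C\liminf r_n/\ell_n$.

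Suppose that $r_n/\ell_n\to0$ along a subsequence. Then $\|\tilde f\|_2=1$ and $\tilde f$ is constant on each component of $O$. But $0$ is a median of $F_n$ on each component, so $\tilde f=0$, which is impossible. Hence $\ell_n\le C'r_n$. Repeating the argument with $r_n$ in place of $\ell_n$, we obtain along a subsequence
\begin{equation}\label{limitf}
F_n/r_n\to f1_O\ \text{ in }L^2,\qquad\|\nabla f\|_{L^2(O)}\le C,\qquad\|F_n\|_{2d/(d-1)}\le C'r_n,
\end{equation}
with $f\in H^1(O)$.

\emph{Step 3: the truncation error.} The fields $(1-\chi_n)\nabla q_n$ and $\nabla F_n$ agree outside $S_n\cup\{|F_n|\ge\lambda\}$, and both have $L^2$ norm at most $Cr_n$. By \eqref{limitf}, $|\{|F_n|\ge\lambda\}|\le C'r_n^{2d/(d-1)}=o(r_n^2)$. Therefore
\begin{equation}\label{step3}
\Big|I_n-\int\nabla F_n\cdot\mathbf g_n\Big|\le Cr_n\beta_n+o(r_n^2).
\end{equation}

\emph{Step 4: the main term.} Choose $\zeta\in C^\infty(\overline\Omega)$ with $\|f-\zeta\|_{H^1(O)}\le\lambda^2$, and put $G_n=F_n-r_n(1-\chi_n)\zeta$. The assumptions on $\mathbf g$ give $\int_{\Omega^-(t_n)}\nabla\zeta\cdot\mathbf g_n=0$. Hence, by \eqref{coer4},
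\begin{equation}\label{step4a}
\Big|\int(\nabla F_n-\nabla G_n)\cdot\mathbf g_n\Big|=r_n\Big|\int(\chi_n-\chi_{\cA(t_n)})\nabla\zeta\cdot\mathbf g_n\Big|\le C'r_n\beta_n .
\end{equation}
By \eqref{limitf} we have $\|G_n\|_\infty\le2\lambda$, $\|G_n\|_2\le2\lambda^2r_n$ and $\|\nabla G_n\|_2\le Cr_n$. Lemma \ref{lem:trace} applied to $G_n^2$ then gives
\[
\int_{\partial^*A_n}|G_n^o|^2\,d\Hd\le C\lambda^2r_n^2 .
\]
Since $\mathbf g_n\cdot\xi$ vanishes on $\cI(t_n)$, we have $|\mathbf g_n\cdot\nu|\le C(|\nu-\xi|+\vartheta)$. Thus $\int_{\partial^*A_n}|\mathbf g_n\cdot\nu|^2\,d\Hd\le Cr_n^2$, by \eqref{coer1} and \eqref{coer3}. Moreover $|\Div\mathbf g_n|\le C\vartheta\chi_{\cA(t_n)}$, so that $\|(1-\chi_n)\Div\mathbf g_n\|_2\le Cr_n$. We now integrate by parts with \eqref{decomp}. There is no term on $\partial\Omega$, because $\mathbf g_n$ is tangent to it. We find
\begin{equation}\label{step4b}
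\Big|\int\nabla G_n\cdot\mathbf g_n\Big|\le\int|G_n\Div\mathbf g_n|+\int_{\partial^*A_n}|G_n^o||\mathbf g_n\cdot\nu|\,d\Hd+C\lambda r_n^2\le C\lambda r_n^2 .
\end{equation}

Estimates \eqref{step3}--\eqref{step4b} give $|I_n|\le C\lambda r_n^2+C'r_n\beta_n+o(r_n^2)$. If $\lambda$ is chosen with $C\lambda\le\epsilon/2$, Young's inequality contradicts \eqref{contra}.
\end{proof}

\subsection{An interpolation inequality for the bulk error}
Without viscosity we cannot estimate the time derivative of $\Eb$ as in \cite{FH,P}. We bound $\Eb$ instead by the weaker distance
\[
\cN=\sup\Big\{\int(\chi-\chi_\cA)\zeta:\ \zeta\in C^\infty(\overline\Omega),\ \|\zeta\|_{C^1}\le1\Big\}.
\]

\begin{lemma}\label{lem:interp}
For every $\epsilon>0$ there is $C_\epsilon$ such that $\Eb\le\epsilon\Eint+C_\epsilon\cN^2$, for all $t\in[0,\Ts]$ and all $(\chi,\mu)$ satisfying \eqref{compat}.
\end{lemma}

\begin{proof}
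Let $\delta\in(0,\delta_0]$ and $\tau\in(0,1]$. Constants depend on these parameters only when indicated.

\emph{Step 1: away from the interface.} Let $m=\int_{\{|s|>\delta\}}|\chi-\chi_\cA|$. Testing with a smooth function that has the sign of $s$ and equals $\pm1$ on $\{|s|\ge\delta\}$, we see that $m\le C_\delta\cN$. If $\cN$ is small in terms of $\delta$, the relative isoperimetric inequality in the components of $\{|s|>\delta\}$ gives
\[
m^{(d-1)/d}\le C_\delta\Hd(\partial^*A\cap\{|s|>\delta\})\le C_\delta\Eint .
\]
Hence
\begin{equation}\label{far}
m\le C_\delta\cN^{1/d}\Eint .
\end{equation}

\emph{Step 2: the height function.} In $\{|s|<\delta\}$ we use the coordinates $x=y+s\bn(y)$, $y\in\cI$. Let $j>0$ be the smooth function with $j\,dx=ds\,d\Hd(y)$, so that $\Div(j\nabla s)=0$. Put $\Sigma=\partial^*A\cap\{|s|<\delta\}$ and
\[
h(y)=\int_{-\delta}^\delta(\chi-\chi_\cA)(y+s\bn(y))\,ds,\qquad|h|\le\delta .
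\]
In these coordinates the distributional derivative of $\chi$ in $s$ is $-j\,\nu\cdot\nabla s\,\Hd\llcorner\Sigma$. We use the slicing theory for $BV$ functions \cite[Section 3.11]{AFP}. Let $\mathcal B\subset\cI$ be the set of $y$ for which $s\mapsto\chi(y+s\bn(y))$ has an upward jump. Then
\[
\Hd(\mathcal B)\le\int_\Sigma j\,(\nu\cdot\nabla s)_-\,d\Hd\le C\Eint .
\]
For almost every $y\notin\mathcal B$ the slice is the indicator of $\{s<h(y)\}$. Therefore
\begin{equation}\label{bulkh}
\Eb\le C\big(\|h\|_2^2+\delta^2\Eint+m\big),
\end{equation}
where norms of functions of $y$ are taken on $\cI$.

Let $Z$ be a smooth tangent field on $\cI$. The jumps of each slice add up to $0$ or $\pm1$, so $\int_\Sigma j|Z(y)|^2\nu\cdot\nabla s\,d\Hd\le\|Z\|_2^2$. Since $1-\nu\cdot\nabla s\le2(1-\nu\cdot\xi)$, we deduce
\[
\int_\Sigma|Z(y)|^2\,d\Hd\le C\big(\|Z\|_2^2+\|Z\|_\infty^2\Eint\big).
\]
The field $\tilde Z=(\Id+s\nabla_\cI\bn)Z(y)$ is orthogonal to $\nabla s$, and $\Div(j\tilde Z)=j(\Div_\cI Z)(y)$. Hence $\int_\cI h\Div_\cI Z\,d\Hd=\int_\Sigma j\tilde Z\cdot(\nu-\xi)\,d\Hd$. By \eqref{coer1} and the Cauchy-Schwarz inequality,
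\begin{equation}\label{Dh}
\Big|\int_\cI h\Div_\cI Z\,d\Hd\Big|\le C\big(\Eint^{1/2}\|Z\|_2+\Eint\|Z\|_\infty\big).
\end{equation}

\emph{Step 3: smoothing.} Let $S_\tau$ be the heat semigroup of the closed manifold $\cI(t)$. Uniformly in $t$, it satisfies the standard bounds $\|\nabla S_\tau h\|_p\le C\tau^{-1/2}\|h\|_p$ for $p=2,\infty$, and $\|S_\tau h\|_{C^1}\le C_\tau\|h\|_2$. We use \eqref{Dh} with $Z=\int_{\tau'}^\tau\nabla S_rh\,dr$, for which $\Div_\cI Z=S_\tau h-S_{\tau'}h$. Letting $\tau'\to0$, we get
\[
\|h\|_2^2\le\int_\cI h\,S_\tau h\,d\Hd+C\sqrt\tau\big(\Eint^{1/2}\|h\|_2+\Eint\big).
\]
The first term on the right equals $\int_{\{|s|<\delta\}}(\chi-\chi_\cA)\,j\,(S_\tau h)(y)\,dx$. Extending $j\,(S_\tau h)(y)$ to $\Omega$ by a cutoff, we bound it by $C_\tau\|h\|_2(\cN+m)\le C_{\tau,\delta}\|h\|_2\cN$. Thus
\[
\|h\|_2^2\le C\sqrt\tau\,\Eint+C_{\tau,\delta}\cN^2 .
\]
With \eqref{far} and \eqref{bulkh} this yields, for small $\cN$,
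\[
\Eb\le\big(C\sqrt\tau+C\delta^2+C_\delta\cN^{1/d}\big)\Eint+C_{\tau,\delta}\cN^2 .
\]
Choosing first $\tau,\delta$ and then $\cN_0$ small proves the claim for $\cN\le\cN_0$. If $\cN>\cN_0$, then $\Eb\le|\Omega|\le|\Omega|\cN^2/\cN_0^2$.
\end{proof}

\subsection{The relative entropy inequality}\label{sec:rel}
Let now $(\chi,\mu,\bv,R)$ be a varifold solution. With $Q=\rho_-\int(1-\chi)\bz\cdot\ba$ as in \eqref{intro:Q}, define
\[
\mathcal F=\Ekin+Q+\Eint-\int(\chi-\chi_\cA)\theta .
\]
On $\{\chi=0\}$ we have $\bz=\nabla(\phi-\varphi)$, by \eqref{pot} and Lemma \ref{lem:cal}(ii). So for almost every $t$, and for $t=0$, Lemma \ref{lem:slip} applies with $q=\phi-\varphi$ and $\mathbf g\in\{\ba,\bb\}$, and $r^2\le C\Er$. In particular
\begin{equation}\label{Qb}
|Q|+\Big|\int(1-\chi)\bz\cdot\bb\Big|\le C\min\{\Er^{1/2},\Er\}.
\end{equation}

\begin{lemma}\label{lem:rel}
For almost every $T\in[0,\Ts]$,
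\begin{equation}\label{relineq}
\mathcal F(T)+\cN(T)^2\le C\Er(0)+C\int_0^T\Er\,dt,
\end{equation}
and the same bound holds for each of the two summands.
\end{lemma}

\begin{proof}
We have $\bv-B=\bz$ on $\{\chi=1\}$ and $\bv-B=\bz+\ba$ on $\{\chi=0\}$. Hence
\[
\Theta:=\Ekin+Q+E[\mu]=\cE-\int\rho\bv\cdot B+\int\rho\Big(\frac12|B|^2-U\Big)-\frac{\rho_-}2\int(1-\chi)|\ba|^2 .
\]
Since $\bv\in L^2_\sigma$, equation \eqref{transport} also holds with $1-\chi$ or $\rho$ in place of $\chi$. We combine it with the energy inequality and with \eqref{momentum} for $Y=B$, and obtain
\begin{equation}\label{Theta}
[\Theta]_0^T\le\int_0^T\Big(\int L+\delta\mu_t(B)-\int\nabla B:dR_t\Big)dt,
\end{equation}
where
\[
L=-\rho(\bv-B)\cdot\big(\partial_tB+(\bv\cdot\nabla)B+\nabla U\big)-\rho_-(1-\chi)\,\ba\cdot\big(\partial_t\ba+(\bv\cdot\nabla)\ba\big).
\]
As $R_t$ is positive semidefinite, $|\int\nabla B:dR_t|\le C\Ekin$.

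\emph{The bulk terms.} Let $\mathbf r_\pm$ be the left-hand sides of the momentum equations in \eqref{euler}, evaluated on the extensions. They vanish in $\Omega^\pm(t)$, so
\begin{equation}\label{residual}
\chi|\mathbf r_+|+(1-\chi)|\mathbf r_-|\le C|\chi-\chi_\cA|\vartheta .
\end{equation}
On $\{\chi=1\}$ we have directly
\[
L=(\bv-B)\cdot(\nabla\pi_+-\mathbf r_+)-\rho_+\bz\otimes\bz:\nabla B .
\]
On $\{\chi=0\}$ we write $D=\partial_t+\bu_-\cdot\nabla$ and use $\bv=\bu_-+\bz$ and $B=\bu_--\ba$. This gives
\begin{align*}
L&=(\bv-B)\cdot(\nabla\pi_--\mathbf r_-)+\rho_-\Big((\bz+\ba)\cdot\big(D\ba-(\bz\cdot\nabla)B\big)-\ba\cdot\big(D\ba+(\bz\cdot\nabla)\ba\big)\Big)\\
&=(\bv-B)\cdot(\nabla\pi_--\mathbf r_-)-\rho_-\bz\otimes\bz:\nabla B+\rho_-\big(\bz\cdot D\ba-\ba\cdot(\bz\cdot\nabla)\bu_-\big).
\end{align*}
The matrix $\nabla\bu_-$ is symmetric, so the last bracket equals $\bz\cdot(D\ba-(\ba\cdot\nabla)\bu_-)=\bz\cdot\bb$. Its integral over $\{\chi=0\}$ is controlled by \eqref{Qb}. The terms with $\mathbf r_\pm$ are at most $C(\Ekin+\Eb)$, by \eqref{residual} and $|\bv-B|\le|\bz|+C$. Finally $\int(\bv-B)\cdot\nabla\pi_-=0$. Altogether,
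\begin{equation}\label{Lbound}
\int L\le\int\chi(\bv-B)\cdot\nabla(\pi_+-\pi_-)+C\Er .
\end{equation}

\emph{The pressure jump.} Recall that $\pi_+-\pi_-=\Div\xi+\theta$. By \eqref{coer2},
\[
\mathcal F=\Theta-\int\chi(\pi_+-\pi_-)+\int\chi_\cA\theta .
\]
We use \eqref{transport} with $\zeta=\pi_+-\pi_-$, which cancels the first term on the right of \eqref{Lbound}. We also use $\frac d{dt}\int\chi_\cA\theta=\int\chi_\cA D_B\theta$. From \eqref{Theta} we then get
\begin{equation}\label{Fbound}
[\mathcal F]_0^T\le\int_0^T\Big(\delta\mu_t(B)-\int\chi D_B\Div\xi-\int(\chi-\chi_\cA)D_B\theta+C\Er\Big)dt .
\end{equation}
By Lemma \ref{lem:cal}(iv), the term with $D_B\theta$ is at most $C\Eb$.

\emph{The interface terms.} As $\Div B=0$, we have $D_B\Div\xi=\Div(D_B\xi-\nabla B\,\xi)$ and $\delta\mu(B)=-\int p\cdot\nabla B\,p\,d\mu$. Hence, by \eqref{compat},
\begin{align*}
\delta\mu(B)-\int\chi D_B\Div\xi&=-\int\big(p\cdot D_B\xi+p\cdot\nabla B\,(p-\xi)\big)\,d\mu\\
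&=-\int\Big(\xi\cdot D_B\xi+(p-\xi)\cdot\big(D_B\xi+(\nabla B)^T\xi\big)+(p-\xi)\cdot\nabla B\,(p-\xi)\Big)d\mu .
\end{align*}
Lemma \ref{lem:cal}(v) and \eqref{coer1} bound this by $C\Eint$. Since $\mathcal F(0)\le C\Er(0)$ by \eqref{Qb} and Lemma \ref{lem:cal}(iv), the bound on $\mathcal F(T)$ follows from \eqref{Fbound}.

\emph{The weak distance.} For $\zeta$ independent of time, the two transport equations give
\[
\Big[\int(\chi-\chi_\cA)\zeta\Big]_0^T=\int_0^T\!\!\int\big(\chi\bz+(\chi-\chi_\cA)B\big)\cdot\nabla\zeta .
\]
By \eqref{coer4}, $\cN(T)\le C\Er(0)^{1/2}+C\int_0^T\Er^{1/2}\,dt$. Squaring completes the proof.
\end{proof}

\subsection{Conclusion}
By \eqref{slip1} there are $e_0>0$ and $C_1$ such that
\begin{equation}\label{absorb}
|Q|\le\tfrac14\Er+C_1\Eb
\end{equation}
at almost every time at which $\Er\le e_0$. The same inequality is trivially true if $\Er>e_0$ and $|Q|\le e_0/4$. Hence the excess
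\[
\Gamma=\big(|Q|-\tfrac14\Er-C_1\Eb\big)_+
\]
vanishes at almost every time at which $|Q|\le e_0/4$. It is also bounded by a constant, since $|Q|\le C\Er^{1/2}$. By the definition of $\mathcal F$, Lemma \ref{lem:cal}(iv) and Lemma \ref{lem:interp},
\[
\Er\le\mathcal F+|Q|+C\Eb\le\mathcal F+\Gamma+\tfrac12\Er+C\cN^2 .
\]
Lemma \ref{lem:rel} therefore gives, for almost every $T\in[0,\Ts]$,
\begin{equation}\label{gronwall}
\Er(T)\le C\Er(0)+2\Gamma(T)+C\int_0^T\Er\,dt .
\end{equation}

Assume first that $\Er(0)\le e_1$, with $e_1>0$ to be chosen. The function $Q$ is continuous in time, because $\chi$ is strongly and $\bv$ weakly continuous in $L^2$. By \eqref{Qb}, $|Q(0)|\le e_0/8$ if $e_1$ is small. Let $[0,T_1]\subset[0,\Ts]$ be the largest interval on which $|Q|\le e_0/4$, so that $T_1>0$. There $\Gamma=0$ almost everywhere, and Gronwall's lemma yields $\Er\le C_2\Er(0)$ almost everywhere, with $C_2$ independent of $T_1$. By \eqref{Qb} and continuity, $|Q|\le CC_2e_1$ on all of $[0,T_1]$. We choose $e_1$ so that this is at most $e_0/8$. Then $T_1=\Ts$, and \eqref{stability} holds.

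If $\Er(0)>e_1$, then $\Gamma\le C\le C\Er(0)/e_1$, and \eqref{stability} follows from \eqref{gronwall} by Gronwall's lemma.

Finally, equal initial data give $\Er(0)=0$, and hence $\Er(t)=0$ for almost every $t$. Then $\chi=\chi_\cA$, $\bz=0$ and $R_t=0$. By \eqref{coer1}, $\mu_t$ is concentrated on $\{(x,\bn(x)):x\in\cI(t)\}$, and \eqref{compat} identifies it with $\mu_{\chi_\cA(t)}$. This completes the proof of Theorem \ref{thm:ws}.\qed

\begin{thebibliography}{99}\small

\bibitem{Abels} H. Abels, On generalized solutions of two-phase flows for viscous incompressible fluids, \emph{Interfaces Free Bound.} 9 (2007).

\bibitem{AP} H. Abels and A. Poiatti, Weak solutions to a sharp interface model for a two-phase flow of incompressible viscous fluids with different densities, preprint (2025).

\bibitem{AR} H. Abels and M. R\"oger, Existence of weak solutions for a non-classical sharp interface model for a two-phase flow of viscous, incompressible fluids, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009).

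\bibitem{Ambrose} D. M. Ambrose, Well-posedness of vortex sheets with surface tension, \emph{SIAM J. Math. Anal.} 35 (2003).

\bibitem{AM} D. M. Ambrose and N. Masmoudi, Well-posedness of 3D vortex sheets with surface tension, \emph{Commun. Math. Sci.} 5 (2007).

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BSW} C. Bardos, L. Sz\'ekelyhidi Jr. and E. Wiedemann, Non-uniqueness for the Euler equations: the effect of the boundary, \emph{Russian Math. Surveys} 69 (2014).

\bibitem{BB} T. B. Benjamin and T. J. Bridges, Reappraisal of the Kelvin-Helmholtz problem. Part 1. Hamiltonian structure, \emph{J. Fluid Mech.} 333 (1997).

\bibitem{BDS} Y. Brenier, C. De Lellis and L. Sz\'ekelyhidi Jr., Weak-strong uniqueness for measure-valued solutions, \emph{Comm. Math. Phys.} 305 (2011).

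\bibitem{CCS} C.-H. A. Cheng, D. Coutand and S. Shkoller, On the motion of vortex sheets with surface tension in three-dimensional Euler equations with vorticity, \emph{Comm. Pure Appl. Math.} 61 (2008).

\bibitem{CS} D. Coutand and S. Shkoller, On the impossibility of finite-time splash singularities for vortex sheets, \emph{Arch. Ration. Mech. Anal.} 221 (2016).

\bibitem{DFT} G. Dal Maso, G. A. Francfort and R. Toader, Quasistatic crack growth in nonlinear elasticity, \emph{Arch. Ration. Mech. Anal.} 176 (2005).

\bibitem{DCL} E. De Giorgi, M. Carriero and A. Leaci, Existence theorem for a minimum problem with free discontinuity set, \emph{Arch. Ration. Mech. Anal.} 108 (1989).

\bibitem{Delort} J.-M. Delort, Existence de nappes de tourbillon en dimension deux, \emph{J. Amer. Math. Soc.} 4 (1991).

\bibitem{DM} R. J. DiPerna and A. J. Majda, Oscillations and concentrations in weak solutions of the incompressible fluid equations, \emph{Comm. Math. Phys.} 108 (1987).

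\bibitem{FIL} C. Fefferman, A. D. Ionescu and V. Lie, On the absence of splash singularities in the case of two-fluid interfaces, \emph{Duke Math. J.} 165 (2016).

\bibitem{FS} W. M. Feldman and K. Stinson, Compactness for $GSBV^p$ via concentration-compactness, preprint (2025).

\bibitem{FH} J. Fischer and S. Hensel, Weak-strong uniqueness for the Navier-Stokes equation for two fluids with surface tension, \emph{Arch. Ration. Mech. Anal.} 236 (2020); arXiv:1901.05433.

\bibitem{Friedrich} M. Friedrich, A compactness result in $GSBV^p$ and applications to $\Gamma$-convergence for free discontinuity problems, \emph{Calc. Var. Partial Differential Equations} 58 (2019); arXiv:1807.03647.

\bibitem{Galdi} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier-Stokes Equations}, 2nd ed., Springer, 2011.

\bibitem{HL} S. Hensel and T. Laux, A new varifold solution concept for mean curvature flow: convergence of the Allen-Cahn equation and weak-strong uniqueness, arXiv:2109.04233.

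\bibitem{HLS} T. Y. Hou, J. S. Lowengrub and M. J. Shelley, The long-time motion of vortex sheets with surface tension, \emph{Phys. Fluids} 9 (1997).

\bibitem{JS} R. L. Jerrard and D. Smets, On the motion of a curve by its binormal curvature, \emph{J. Eur. Math. Soc.} 17 (2015).

\bibitem{Lannes} D. Lannes, A stability criterion for two-fluid interfaces and applications, \emph{Arch. Ration. Mech. Anal.} 208 (2013).

\bibitem{LP} T. Laux and A. Poiatti, preprint on De Giorgi varifold solutions to mean curvature flow via minimizing movements, as cited in \cite{P}.

\bibitem{MS} F. Mengual and L. Sz\'ekelyhidi Jr., Dissipative Euler flows for vortex sheet initial data without distinguished sign, \emph{Comm. Pure Appl. Math.} 76 (2023).

\bibitem{P} A. Poiatti, Global weak varifold solutions to Navier-Stokes/Mean Curvature Flow system, arXiv preprint, October 2026.

\bibitem{SZ} J. Shatah and C. Zeng, Local well-posedness for fluid interface problems, \emph{Arch. Ration. Mech. Anal.} 199 (2011).

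\bibitem{Sz} L. Sz\'ekelyhidi Jr., Weak solutions to the incompressible Euler equations with vortex sheet initial data, \emph{C. R. Math. Acad. Sci. Paris} 349 (2011).

\end{thebibliography}

\end{document}
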